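\documentclass[10pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\1}[1]{\mathbf{1}_{#1}}
\newcommand{\di}{\,\mathrm{d}}

\title{Limit theorems for random walks with absorption\\ in stable domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buck showed that a centered random walk with finite variance survives an absorption mechanism that restarts at every zero-crossing with probability $\sim V(x)n^{-1/2}$, under three assumptions. We treat all random walks attracted to a strictly stable law with positivity parameter in $(0,1)$, for mechanisms that are asymptotically homogeneous. The persistence probability is regularly varying with an explicit exponent, which in general depends continuously on the mechanism, and we find the scaling limit of the surviving walk. For finite variance we weaken Buck's assumptions to a single summability condition, which is automatic for arithmetic or spread out walks that are absorbed almost surely. We also show that finite variance is necessary for his theorem.
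\end{abstract}

\section{Introduction}
\subsection{General introduction}

Let $S_0,S_1,\ldots$ be an oscillating real-valued random walk with i.i.d.\ increments $X_1,X_2,\ldots$, and let $\P_x$ refer to $S_0=x$. Put $I_+=[0,\infty)$ and $I_-=(-\infty,0)$. Let $T_0=0$, let $T_1<T_2<\ldots$ be the times at which the walk passes from one half-line to the other, and put $H_k=S_{T_k}$. We call the path on $[T_k,T_{k+1})$ the $k$-th excursion. Classical fluctuation theory describes the tail of $T_1$, and the walk conditioned on $\{T_1>n\}$, throughout the stable domains of attraction; see e.g.\ \cite{Bol,AGKV,CC}.

Buck \cite{Buck} introduced a model which contains both Kemperman's walk with a geometric lifetime below zero \cite{Kem} and Vysotsky's walk avoiding a bounded set \cite{Vys}. Let $U,U_0,U_1,\ldots$ be i.i.d.\ random elements, independent of the walk, and let $K_0,K_1,\ldots$ be measurable $\{0,1\}$-valued functions. The time of absorption is
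\[
\tau=\inf\{n\colon T_k\le n<T_{k+1}\text{ and }K_{n-T_k}(U_k,S_{T_k},\ldots,S_n)=1\text{ for some }k\}.
\]
(In \cite{Buck} the rule sees only $U_k$ and $S_n$.) For centered walks with finite variance, Buck assumes that
\begin{itemize}
\item[(C1)] $\sup_y\P_y(\tau\ge T_k)$ decays exponentially in $k$,
\item[(C2)] $u(y)=\lim_n n^{1/2}\,\P_y(\tau>n,T_1>n)$ exists for all $y$,
\item[(C3)] $\liminf_n n^{1/2}\,\P_x(\tau>n)>0$,
\end{itemize}
and proves that
\begin{equation}\label{eq:buck}
n^{1/2}\,\P_x(\tau>n)\to V(x)=\sum_{k\ge0}\E_x[u(H_k);\tau\ge T_k].
\end{equation}
He obtains a scaling limit under the further assumption (C4) that a single surviving excursion has one. The reason behind both results is that a surviving path crosses zero only at the very beginning.

With heavy tails this is no longer true. The walk can jump over zero from far away, and a surviving path may cross zero on every scale. The purpose of this paper is to find the persistence probabilities and scaling limits in this situation, and to determine which of Buck's assumptions are needed when the variance is finite.

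We know of no earlier result for the general model with infinite variance, but several special cases and relatives have been studied. Uchiyama \cite{Uch} treats lattice walks of index $1<\alpha<2$ killed on a finite set, and \cite{DKW} treats stable processes avoiding an interval. Baxter \cite{Bax} studied the generating function of the number of sign changes by operator methods. Killing with a fixed probability at each crossing is called partial survival in physics \cite{MB}, and symmetric stable processes killed in this way arise as limits of kinetic equations in \cite{KOR}. Our result for finite variance is similar in spirit to the general penalisation theorem for Brownian motion in \cite{NRY}.

The results are stated in the next subsection and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:aux} contains auxiliary results for the walk, for the walk with absorption and for the limit process. The theorems are proved in Section~\ref{sec:proofs}.

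\subsection{Main results}

Except in Theorem~\ref{thm:converse}, we assume that $S_n/a_n\Rightarrow Z_1$ for an increasing sequence $(a_n)$, where $Z$ is a strictly stable L\'evy process with index $\alpha\in(0,2]$ and $\rho=\P_0(Z_1>0)\in(0,1)$. For $\alpha=2$ we take $Z$ to be standard Brownian motion. The walk is \emph{arithmetic} if $X_1\in d\mathbb Z$ a.s.\ for some $d>0$. In that case we take $d$ maximal, and all starting points are understood to lie in one fixed coset of $d\mathbb Z$. The walk is \emph{spread out} if some $S_n$ has a non-singular law. Put
\[
q_\pm(n)=\P_0(\pm S_1\ge0,\ldots,\pm S_n\ge0),\qquad n_y=\min\{n\ge1\colon a_n\ge|y|\}.
\]
The limit $g(y)=\lim_n\P_y(\tau>n\mid T_1>n)$ exists for every mechanism (Lemma~\ref{lem:g}).

Our first assumption says that a walk started close to zero is absorbed quickly:
\begin{equation}\label{A1}
\P_{y_n}(\tau>n)\to0\quad\text{whenever }y_n=o(a_n).\tag{A1}
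\end{equation}
It follows from (C1), because $T_k/n\to0$ in probability for such starting points. The second says that an excursion started far from zero survives a short initial phase with probability close to $\gamma_\pm$, and runs little risk afterwards. Namely, there are $\gamma_\pm\in(0,1]$ and integers $m_y=o(n_y)$, measurable in $y$, such that
\begin{equation}\label{A2}
\P_y(\tau>m_y)\to\gamma_\pm\quad\text{and}\quad g(y)\to\gamma_\pm,\qquad\text{as }y\to\pm\infty.\tag{A2}
\end{equation}
No rate of convergence is required. Finally, the counterpart of (C3) is
\begin{equation}\label{A3}
\liminf_{n\to\infty}\P_x(\tau>n,S_n\in I_\pm)/q_\pm(n)>0\quad\text{for both signs}.\tag{A3}
\end{equation}
By Fatou's lemma, \eqref{A3} holds if for each sign there is a $k$ such that $\P_x(\tau\ge T_k,H_k\in I_\pm,g(H_k)>0)>0$.

\begin{thm}\label{thm:persistence}
Assume \eqref{A1} and \eqref{A2}, and put
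\begin{equation}\label{eq:theta}
\theta=\frac12-\frac1{2\pi\alpha}\arccos\Big((1-\gamma_+\gamma_-)\cos\big(\pi\alpha(2\rho-1)\big)+\gamma_+\gamma_-\cos(\pi\alpha)\Big).
\end{equation}
\begin{enumerate}
\item[(a)] For every $x$ satisfying \eqref{A3}, the sequence $\P_x(\tau>n)$ is regularly varying with index $-\theta<0$.
\item[(b)] If the walk is arithmetic or spread out, there are a single slowly varying function $L$ and numbers $V(x)\in(0,\infty)$ such that, for all these $x$,
\[
\P_x(\tau>n)\sim V(x)\,n^{-\theta}L(n),\quad\text{as }n\to\infty.
\]
\end{enumerate}
\end{thm}

If $Z$ jumps in both directions, then $\theta$ decreases strictly from $\min(\rho,1-\rho)$ to $(1-1/\alpha)^+$ as $\gamma_+\gamma_-$ goes from $0$ to $1$. Otherwise $\theta=1-1/\alpha$. We do not identify $L$, which depends on the walk and on the mechanism.

To describe the scaling limit, let $J_0=0$, $J_{k+1}=\inf\{t\ge J_k\colon Z_tZ_{J_k}\le0\}$ and $J_\infty=\lim_kJ_k$. With $\gamma(z)=\gamma_\pm$ for $z\in I_\pm$, put
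\[
M_t=\1{\{t<J_\infty\}}\prod_{k\ge1\colon J_k\le t}\gamma(Z_{J_k}).
\]
We regard $\hat S_n(t)=S_{\lfloor nt\rfloor}/a_n$ as an element of the Skorokhod space $D[0,1]$, and write $B$ for a standard Brownian meander.

\begin{thm}\label{thm:scaling}
Assume \eqref{A1} and \eqref{A2}, and let $x$ satisfy \eqref{A3}.
\begin{enumerate}
\item[(a)] If $\alpha<2$, then $Law_x(\hat S_n\mid\tau>n)\Rightarrow Law(Z^\gamma)$, where $Z^\gamma_0=0$ and, for $0<t_1<\ldots<t_k=1$,
\begin{equation}\label{eq:fdd}
\E f(Z^\gamma_{t_1},\ldots,Z^\gamma_{t_k})=t_1^{-\theta}\int\E_{t_1^{1/\alpha}z}\big[M_{1-t_1}f(Z_0,Z_{t_2-t_1},\ldots,Z_{1-t_1})\big]\,\mu(\mathrm dz).
\end{equation}
The probability measure $\mu$, constructed in Lemma~\ref{lem:spectral}, depends only on the law of $Z$ and on $\gamma_\pm$.
\item[(b)] If $\alpha=2$, then $Law_x(\hat S_n\mid\tau>n)\Rightarrow p\,Law(B)+(1-p)Law(-B)$ along every subsequence on which $\P_x(S_n\ge0\mid\tau>n)\to p$.
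\end{enumerate}
\end{thm}

When the variance is finite, none of \eqref{A1}--\eqref{A3} is needed. In this case let $c_y=\lim_nn^{1/2}\,\P_y(T_1>n)$.

\begin{thm}\label{thm:finite}
Let $\E X_1=0$ and $0<\E X_1^2<\infty$, and let the mechanism be arbitrary.
\begin{enumerate}
\item[(a)] Condition (C2) holds with $u(y)=c_y-\E_y[c_{S_\tau};\tau<T_1]$. Condition (C4) holds as well: if $y\in I_\pm$ and $u(y)>0$, then $Law_y(\hat S_n\mid\tau\wedge T_1>n)\Rightarrow Law(\pm B)$.
\item[(b)] If $\sum_k\P_x(\tau\ge T_k)<\infty$, then \eqref{eq:buck} holds with $V(x)<\infty$. If also $V(x)>0$, then $Law_x(\hat S_n\mid\tau>n)\Rightarrow p\,Law(B)+(1-p)Law(-B)$, where $p=V(x)^{-1}\sum_k\E_x[u(H_k);\tau\ge T_k,H_k\ge0]$.
\item[(c)] If the walk is arithmetic or spread out, the assumption of (b) holds for every $x$ with $\P_x(\tau<\infty)=1$.
\end{enumerate}
\end{thm}

We show in Section~\ref{sec:examples} that (b) can fail when $\P_x(\tau\ge T_k)=O(1/k)$. The moment assumption cannot be relaxed either, even for the simplest mechanism satisfying (C1).

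\begin{thm}\label{thm:converse}
Consider any oscillating random walk. Let each excursion, independently, be absorbed at its first instant with probability $1-\gamma\in(0,1)$. Then $\P_0(\tau>n)=O(n^{-1/2})$ if and only if $\E X_1^2<\infty$.
\end{thm}

The idea behind Theorems~\ref{thm:persistence} and~\ref{thm:scaling} is to follow the law of the surviving walk from time $n$ to time $An$. Up to a small error, it evolves by the semigroup of $Z$ weighted with $M$, although the mechanism has a memory. After rescaling, this semigroup has a spectral gap. The main point is to show that the errors, which need not be summable over the scales, never destroy the component along the leading eigenfunction.

\section{Examples}\label{sec:examples}

\begin{itemize}
\item \emph{Partial survival:}\\
Let an excursion starting at $y$ survive its first instant with probability $p(y)>0$, and let it run no risk later. Suppose that $p(y)\to\gamma_\pm$ as $y\to\pm\infty$, where $0<\gamma_+\gamma_-<1$, and that $\sup_{I_+}p\cdot\sup_{I_-}p<1$. Then $g=p$, and (C1), \eqref{A2} with $m_y=0$, and \eqref{A3} for all $x$ are clear. For $p\equiv\gamma$ we have $\P_x(\tau>n)=\gamma\,\E_x[\gamma^{N_n}]$, where $N_n$ is the number of zero-crossings up to time $n$. If moreover $\rho=1/2$, then
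\[
\theta=\frac12-\frac1{\pi\alpha}\arcsin\Big(\gamma\sin\frac{\pi\alpha}2\Big),
\]
which equals $\arccos(\gamma)/\pi$ in the Cauchy case.

\item \emph{Random times below zero:}\\
As in \cite{Buck}, let a negative excursion be absorbed when its age reaches $U\in\{0,1,\ldots,\infty\}$. Suppose that $0<\P(U=\infty)<1$. Every negative excursion is absorbed with probability at least $\P(U\le j)q_-(j)$, for any $j$, so (C1) holds. Further, $g=1$ on $I_+$ and $g=\P(U=\infty)$ on $I_-$. Letting $m_y\to\infty$ slowly, we see that our theorems apply to every $x$, with $\gamma_+\gamma_-=\P(U=\infty)$.

If $\P(U=\infty)=0$, the exponent is no longer determined by $\gamma_\pm$, which is why \eqref{A2} requires $\gamma_\pm>0$. Indeed, let $\rho<1/2$ and $x=0$. Then $U=0$ gives the exponent $1-\rho$. On the other hand $\P_0(\tau>n)\ge\P(U>n)q_-(n)$, and the exponent of the right-hand side can be arbitrarily close to $\rho$.

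\item \emph{Avoiding a finite set:}\\
Let $\alpha>1$, let the walk be arithmetic, and absorb it on a finite set containing the point $w$. By Lemma~\ref{lem:g}, $g(y)\to1$ as $|y|\to\infty$, so \eqref{A2} holds with $\gamma_\pm=1$. For $y=o(a_n)$, the local limit theorem gives
\[
\P_y(\tau\le n)\ge\sum_{j\le n}\P_y(S_j=w)\Big/\sum_{j\le n}\P_w(S_j=w)\to1,
\]
which is \eqref{A1}. We obtain $\theta=1-1/\alpha$, the known exponent \cite{Uch}.

\item \emph{A counterexample with finite variance:}\\
Let $X_1$ be centered with values $1$ and $-\sqrt2$. Choose a non-increasing sequence $r$ with $r(0)=1$ such that $n^{1/2}r(n)$ oscillates between two positive constants. For integers $i,j\ge0$ with $i+j\ge1$, absorb the walk at the point $i-j\sqrt2$ with probability $1-r(i+j)/r(i+j-1)$. Under $\P_0$ this point can only be visited at time $i+j$. So $\tau$ is independent of the walk and $\P_0(\tau>n)=r(n)$. Hence (C2)--(C4) hold, but $n^{1/2}\P_0(\tau>n)$ does not converge. Since $\inf_y\P_y(T_1>n)\ge cn^{-1/2}$ and $T_1\ge1$, we have $\E_0e^{-\lambda T_k}\le e^{-ck\sqrt\lambda}$ for all $\lambda>0$. Therefore $\P_0(\tau\ge T_k)\le C\,\E_0T_k^{-1/2}\le C/k$.
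\end{itemize}

\section{Auxiliary results}\label{sec:aux}

\subsection{Notation}

Positive constants $c,C$ may change from line to line. In a formula involving a point $y$ or $z$, the sign $\pm$ is that of the half-line containing the point. Put $\rho_+=1-\rho$, $\rho_-=\rho$ and $\rho_*=\min(\rho_+,\rho_-)$. We have $\alpha\rho_\pm\le1$, and there are three cases. In the \emph{two-sided} case both inequalities are strict. In the \emph{one-sided} case $1<\alpha<2$ and $\{\rho_+,\rho_-\}=\{1/\alpha,1-1/\alpha\}$. In the \emph{Gaussian} case $\alpha=2$. We fix
\[
\alpha\max(\rho_+,\rho_-)<b'<b<\alpha,\qquad W(z)=1+|z|^b.
\]
We may assume that $m_y\le n_y$ for all $y$. By $e_l$ we denote a random time, independent of everything else, with $\P(e_l\ge j)=(1-1/l)^j$ for $j\ge0$.

Let $\F_n$ be generated by $S_0,\ldots,S_n$ and the $U_k$ with $T_k\le n$. Let $\ttau\ge\tau$ be the time of absorption when the mechanism is switched off during the initial excursion. We often use the following \emph{restart property}. On $\{\tau>n\}$, switch off the mechanism for the rest of the excursion in progress at time $n$, and let $\tau'\ge\tau$ be the new time of absorption. Given $\F_n$, the pair $(S_{n+\cdot},\tau'-n)$ has the law of $(S,\ttau)$ under $\P_{S_n}$. Moreover, $\tau'=\tau$ outside the event
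\[
\LL_n=\{T_k\le n<\tau<T_{k+1}\text{ for some }k\}.
\]
The same holds at stopping times, and for $\ttau$ in place of $\tau$. Finally, put
\[
G_n(\mathrm dy)=\sum_{k\ge0}\P_x(H_k\in\mathrm dy,\ T_k\le\tau\wedge n),
\]
\[
P_tf(z)=\E_z[M_tf(Z_t)],\qquad Q_tf(z)=\E_z[M_{t-1}f(t^{-1/\alpha}Z_{t-1})]\quad(t\ge1).
\]
The $P_t$ form a semigroup, $P_tf(0)=0$, and $Q_sQ_t=Q_{st}$ by scaling.

\subsection{Auxiliary results for random walks}

We use Karamata's theorems and Potter's bounds \cite{BGT} freely. We also use the invariance principle, and the boundedness of $\E_0\max_{j\le n}|S_j/a_n|^s$ for $s<\alpha$. Since $Z_1$ has no atoms, the invariance principle gives
\begin{equation}\label{eq:anti}
\lim_{\eps\to0}\limsup_{n\to\infty}\sup_y\P_y\big(S\text{ crosses }0\text{ or visits }[-\eps a_n,\eps a_n]\text{ during }[(1-\eps)n,n]\big)=0.
\end{equation}
Since $0$ is regular for both open half-lines, it also gives
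\begin{equation}\label{eq:passage}
(T_1/n,H_1/a_n)\text{ under }\P_{y_n}\ \Rightarrow\ (J_1,Z_{J_1})\text{ under }\P_z,\quad\text{if }y_n/a_n\to z\in\R.
\end{equation}
Here $\P_z(J_1=t)=0$ for $t>0$.

For $y\ge0$, let $v(y)$ be the expected number of strict descending ladder points of depth at most $y$. For $y<0$, let it be the expected number of strict ascending ladder points of height less than $|y|$. The initial point is counted in both cases. Then $v\ge1$ is monotone on each half-line, and $v(S_n)\1{\{T_1>n\}}$ is a martingale \cite[Appendix~B]{CC}. For any oscillating walk, decomposing at the last ladder epoch up to time $e_l$ shows that
\begin{equation}\label{eq:ladder}
1\le\P_y(T_1>e_l)/\E q_\pm(e_l)\nearrow v(y),\quad\text{as }l\to\infty.
\end{equation}
The sequence $q_\pm$ is regularly varying with index $-\rho_\pm$. With $v_n(y)=v(y)q_\pm(n)$, we have
\begin{gather}
\P_y(T_1>n)\sim v_n(y)\ \text{ for fixed }y,\qquad\P_y(T_1>n)\le Cv_n(y),\label{eq:classic}\\
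v_n(a_nz)\to C_\pm|z|^{\alpha\rho_\pm}\ \text{ locally uniformly},\qquad v_n(a_nz)\le C(1+|z|^{b'}),\label{eq:vn}
\end{gather}
where $C_\pm>0$. Here \eqref{eq:classic} follows from \eqref{eq:ladder} as in \cite[Lemma~2.1]{AGKV}, and \eqref{eq:vn} follows from \cite[Lemma~2.1]{CC}.

\begin{lem}\label{lem:moment}
Let $r$ be a positive sequence, regularly varying with index larger than $-b/\alpha$. If a stopping time $\eta$ satisfies $\P_y(\eta>j)\le Kr(j)$ for all $j\ge0$, then
\[
\E_y\max_{j\le n\wedge\eta}|S_j-y|^b\le CKa_n^b\,r(n),
\]
where $C$ depends only on $r$, $b$ and the walk.
\end{lem}

\begin{proof}
Let $\xi_i$ be the maximal displacement during the $2^i$ steps after time $2^i-1$. The maximum of $|S_j-y|$ is at most $\sum_{2^i\le n}\xi_i\1{\{\eta>2^i-1\}}$. The $b$-th moment of the $i$-th term is at most $CKa_{2^i}^br(2^i)$, which is regularly varying in $2^i$ with positive index. Now use Minkowski's inequality if $b\ge1$, and subadditivity if $b<1$.
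\end{proof}

\subsection{Auxiliary results for random walks with absorption}

The first lemma is essentially \cite[Lemma~2.5]{AGKV}. We include the short proof.

\begin{lem}\label{lem:g}
For every mechanism and every $y$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\P_y(m<\tau\le n\mid T_1>n)=0.
\]
The limit $g(y)$ exists and equals $1-\E_y[v(S_\tau);\tau<T_1]/v(y)$.
\end{lem}

\begin{proof}
By \eqref{eq:vn} and optional stopping, for large $n$,
\[
\P_y(m<\tau\le n<T_1,|S_n|>\eps a_n)\le C_\eps\,q_\pm(n)\,\E_y[v(S_\tau);m<\tau<T_1],
\]
and the expectation tends to $0$ as $m\to\infty$. By the Markov property at time $\lfloor n/2\rfloor$ and \eqref{eq:anti}, $\limsup_n\P_y(|S_n|\le\eps a_n\mid T_1>n)\to0$ as $\eps\to0$. This proves the first claim. By \eqref{eq:classic} and dominated convergence,
\[
v(y)\,\P_y(\tau>m\mid T_1>n)\to\E_y[v(S_m);\tau\wedge T_1>m]=v(y)-\E_y[v(S_\tau);\tau\le m,\tau<T_1].
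\]
Let $m\to\infty$.
\end{proof}

Applying the last identity to the excursion in progress at time $n$, we get
\begin{equation}\label{eq:green}
\E_x[v(S_n);\tau>n,S_n\in I_\pm]=\int_{I_\pm}gv\di G_n+\E_x[v(S_\tau);\LL_n,S_n\in I_\pm].
\end{equation}

For the rest of this section we assume \eqref{A1} and \eqref{A2}. Then $g\ge c$ outside some interval $[-y_0,y_0]$. As $|y|\to\infty$, we have $\max_{j\le m_y}|S_j/y-1|\to0$ in $\P_y$-probability. Since $v$ is regularly varying, it follows that
\[
\liminf_{y\to\pm\infty}\E_y[v(S_\tau);\tau\le m_y,\tau<T_1]/v(y)\ge1-\gamma_\pm.
\]
Comparing this with the formula for $g$, we obtain
\begin{equation}\label{eq:late}
\E_y[v(S_\tau);m_y<\tau<T_1]=o(v(y)),\quad\text{as }|y|\to\infty.
\end{equation}
By \eqref{A1}, for every $K$ there is a $j$ with $\P_y(\tau\ge T_{j+1})\le\P_y(\tau>j)\le1/2$ for all $|y|\le K$. Hence, uniformly in $n$ and in the starting point,
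\begin{equation}\label{eq:local}
G_n([-K,K])\le C_K.
\end{equation}

The next lemma identifies the limit for starting points of order $a_n$. For a kinetic model, a statement of this type is proved in \cite{KOR}.

\begin{lem}\label{lem:conv}
Let $j=j_n$ satisfy $j/n\to t>0$.
\begin{enumerate}
\item[(a)] $\lim_{\eps\to0}\limsup_n\sup_y\P_y(\ttau>j,\ \min_{i\le j}|S_i|\le\eps a_n)=0$.
\item[(b)] If $f$ is continuous, $|f|\le CW$ and $y/a_n\to z\in\R$, then
\[
\E_y[f(S_j/a_n);\ttau>j]\to P_tf(z).
\]
In particular, $P_tf$ is continuous and the convergence is locally uniform.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:passage} with $z=0$ and \eqref{A1}, for every $\delta>0$,
\[
\lim_{\eps\to0}\limsup_n\sup_{|y|\le\eps a_n}\P_y(\ttau>\delta n)=0.
\]
By the restart property, visits to $[-\eps a_n,\eps a_n]$ before time $j-\delta n$ are therefore negligible. Later visits are unlikely for small $\delta$, by \eqref{eq:anti}.

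(b) By uniform integrability we may assume that $f$ is bounded. Put
\[
\tilde E_k(y,j)=\E_y[f(S_j/a_n);\ttau\wedge T_k>j],\qquad P^k_tf(z)=\E_z[M_tf(Z_t);J_k>t],
\]
and define $E_k$ like $\tilde E_k$, with $\tau$ in place of $\ttau$. We show by induction that, for all sequences as in the statement,
\begin{equation}\label{eq:induction}
\tilde E_k(y,j)\to P^k_tf(z),\qquad E_k(y,j)\to\gamma(z)P_t^kf(z).
\end{equation}
For $z=0$ both relations follow from (a), so let $z\ne0$. For $k=1$, the first relation is the invariance principle.

For any $k$, the first relation implies the second. Indeed, with $m=m_y=o(n)$, the events $\{\tau>j\}$ and $\{\tau\wedge T_1>m,\ttau>j\}$ differ only on
\[
\{T_1\le m\}\cup\{m<\tau<T_1,\ \tau\le j<\ttau\}.
\]
This event has probability $o(1)$: use \eqref{eq:late} if $|S_\tau|>\eps a_n$, and (a) otherwise. So $E_k(y,j)=\E_y[\tilde E_k(S_m,j-m);\tau\wedge T_1>m]+o(1)$, and \eqref{A2} applies.

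The induction step now follows from \eqref{eq:passage} and the identity
\[
\tilde E_{k+1}(y,j)=\tilde E_1(y,j)+\E_y[E_k(H_1,j-T_1);T_1\le j].
\]
Finally, a path which avoids $[-\eps a_n,\eps a_n]$ needs a step larger than $\eps a_n$ for every crossing, and $n\P(|X_1|>\eps a_n)$ is bounded. By (a), $\limsup_n\P_y(T_k\le j<\ttau)\to0$ as $k\to\infty$. So we may let $k\to\infty$ in \eqref{eq:induction}.
\end{proof}

Now fix $x$ satisfying \eqref{A3}, and put
\[
R(n)=\P_x(\tau>n),\qquad\nu_n(f)=\E_x[f(S_n/a_n);\tau>n],\qquad D_n=\nu_{\lfloor n/2\rfloor}(W).
\]
Ignoring absorption after time $i$ shows that $\nu_j(W)\le C\nu_i(W)$ for all $j\ge i\ge1$. In particular, $\nu_n(W)\le CD_n$. Also $cq_\pm(n)\le R(n)\le D_n$. The next lemma shows that the memory of the mechanism is negligible.

\begin{lem}\label{lem:markov}
\begin{enumerate}
\item[(a)] $\E_x[v_n(S_\tau);\LL_n]=o(D_n)$.
\item[(b)] Let $j/n\to t>1$, let $f$ be continuous with $f=o(W)$ at infinity, and let $Y_n$ be $\F_n$-measurable with $|Y_n|\le1$. Then
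\[
\E_x[Y_nf(S_j/a_j);\tau>j]=\E_x[Y_n\,Q_tf(S_n/a_n);\tau>n]+o(D_n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:green} and \eqref{eq:vn},
\begin{equation}\label{eq:Gbound}
\int_{|y|>y_0}v_n\di G_n\le CD_n.
\end{equation}
Let $k$ be the index of the excursion in progress at time $n$, and let $y_1\ge y_0$. We split $\LL_n$ into three parts.

First let $|H_k|\le y_1$. By \eqref{eq:local}, $v(S_\tau)$ is integrable on the event that absorption occurs in an excursion started in $[-y_1,y_1]$. Since $n<\tau<\infty$ on $\LL_n$, this part contributes $o(q_+(n)+q_-(n))=o(D_n)$.

Next let $|H_k|>y_1$ and $\tau-T_k>m_{H_k}$. By \eqref{eq:late} and \eqref{eq:Gbound}, this part contributes at most $\delta D_n$, where $\delta\to0$ as $y_1\to\infty$.

The remaining part lies in the event $B_n=\{\tau>n,\ n-T_k<m_{H_k}\}\in\F_n$. By optional stopping, \eqref{eq:vn} and H\"older's inequality, it contributes at most
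\[
\E_x[v_n(S_n);B_n]\le CD_n^{b'/b}\,\P_x(B_n)^{1-b'/b}.
\]
So it suffices to show that $\P_x(B_n)=o(D_n)$. By \eqref{eq:Gbound} and \eqref{eq:vn}, for $K\ge1$ and large $n$ we have $\P_x(B_n,|H_k|>Ka_n)\le CK^{-\alpha\rho_*}D_n$. On $B_n\cap\{|H_k|\le Ka_n\}$ there is a crossing in the last $o(n)$ steps before time $n$. By \eqref{eq:anti}, this event has probability $o(R(\lfloor n/2\rfloor))=o(D_n)$.

(b) Since $\nu_j(W)\le CD_n$ and $Q_tW\le CW$, we may assume by truncation that $f$ is bounded. Let $\tau'$ be as in the restart property. With the event $\{\tau>n,\tau'>j\}$ in place of $\{\tau>j\}$, the claim follows from Lemma~\ref{lem:conv}(b), because $\nu_n(|z|>K)\le CK^{-b}D_n$. The two events differ by a probability of at most
\[
\P_x(\LL_n,|S_\tau|>\eps a_n)+R(n)\sup_y\P_y\big(\ttau>j-n,\ \min_{i\le j-n}|S_i|\le\eps a_n\big).
\]
Now apply (a) and Lemma~\ref{lem:conv}(a).
\end{proof}

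\subsection{Auxiliary results for the limit process}

Let $\phi$ be continuous with $\phi(0)=0$ and $|\phi|\le CW$. Then
\begin{equation}\label{eq:invariance}
\phi(z)=\E_z[M_{t\wedge J_1}\phi(Z_{t\wedge J_1})]\ \text{ for all }z,t\quad\Longrightarrow\quad P_t\phi=\phi\ \text{ for all }t.
\end{equation}
Indeed, the strong Markov property lets us replace $J_1$ by $J_k$. On $\{J_\infty\le t\}$ the sequence $Z_{J_k}$ converges, and its limit is $0$ because consecutive terms have non-positive product. So dominated convergence applies.

We use the norm $\sup|f|/W$ on measurable functions, and the corresponding operator norm. The proof of the next lemma combines a Doob transform with Harris' theorem, a standard device for killed semigroups. Powers of overshoots were used earlier to study the recurrence of chains such as $(H_k)$; see e.g.\ \cite{MV}.

\begin{lem}\label{lem:spectral}
We have $0<\theta\le\rho_*$. There are a non-zero function $h(z)=h_\pm|z|^{\alpha\theta}\ge0$ and probability measures $\mu_\pm$ on $\R\setminus\{0\}$ with $\mu_\pm(W)<\infty$ such that the operator $\Pi f(z)=h(z)\mu_\pm(f)$ has the following properties, where $A\to\infty$ through powers of $2$.
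\begin{enumerate}
\item[(a)] $A^\theta Q_A\to\Pi$ in norm, and $Q_t\Pi=\Pi Q_t=t^{-\theta}\Pi$ for all $t\ge1$.
\item[(b)] $Q_AW\le o(A^{-\rho_*})W+C_Ah$.
\item[(c)] If $\alpha<2$, then $\mu_+=\mu_-=:\mu$. In the one-sided case, $h$ vanishes on the half-line with $\rho_\pm>\theta$. If $\alpha=2$, then $h_+=h_-$ and $\mu_\pm$ is the law of $\pm B(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Eigenfunctions.} Consider first the two-sided case. The arccosine in \eqref{eq:theta} lies in $(\pi\alpha|2\rho-1|,\pi\min(\alpha,2-\alpha)]$. Hence $0\le\theta<\rho_*$, and $\theta=0$ only if $\alpha\le1$ and $\gamma_+\gamma_-=1$. But then points are polar and $P_t1=1$ on $\R\setminus\{0\}$, which contradicts the continuity in Lemma~\ref{lem:conv}. So $\theta>0$.

The ladder height processes of $Z$ are stable subordinators. Therefore, under $\P_{\pm1}$, the variable $|Z_{J_1}|$ has the density $\pi^{-1}\sin(\pi\alpha\rho_\pm)w^{-\alpha\rho_\pm}(1+w)^{-1}$ on $(0,\infty)$; see \cite[Chapters~III and~VIII]{Ber}. Thus
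\[
\kappa_\pm:=\E_{\pm1}|Z_{J_1}|^{\alpha\theta}=\frac{\sin(\pi\alpha\rho_\pm)}{\sin(\pi\alpha(\rho_\pm-\theta))}.
\]
By the formula for a product of sines, \eqref{eq:theta} gives $\gamma_+\gamma_-\kappa_+\kappa_-=1$. With $h_+=1$ and $h_-=\gamma_+\kappa_-$ we get $h(z)=\E_z[M_{J_1}h(Z_{J_1})]$. The Markov property at time $t$ and \eqref{eq:invariance} give $P_th=h$, that is, $Q_th=t^{-\theta}h$. In this case put $E=\R\setminus\{0\}$, $h_E=h$ and $\theta_E=\theta$.

In the other two cases $\theta=\rho_*$. Let $E$ be either of the two open half-lines, and put $h_E(z)=|z|^{\alpha\rho_\pm}$ and $\theta_E=\rho_\pm$. A path cannot leave $E$ and return to it before $J_\infty$. So the restriction $Q_t^E$ of $Q_t$ to $E$ corresponds to $Z$ killed at $J_1$. It is classical that $h_E$ is invariant for this killed process \cite[Section~1.2]{CC}. Hence $Q_t^Eh_E=t^{-\theta_E}h_E$ in all cases.

\emph{Drift condition.} By Lemma~\ref{lem:conv}, $Q_2W$ is continuous and vanishes at $0$. Also $\limsup_{|z|\to\infty}Q_2W(z)/W(z)\le2^{-b/\alpha}$. Hence there are $\lambda<2^{-\max(\rho_+,\rho_-)}$ and a compact set $K\subset\R\setminus\{0\}$ with
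\begin{equation}\label{eq:drift}
Q_2W\le\lambda W+C\1{K}.
\end{equation}

\emph{Minorization.} Say $(0,\infty)\subset E$. The density $p_s$ of $Z_s$ under $\P_0$ is continuous, $p_s(0)=cs^{-1/\alpha}$, and $p_s(w)\le C/|w|$ uniformly in $s$. So $Z$ killed at $J_1$ has a transition density of at least $p_s(w-z)-C/w$ for $z,w>0$. For a small $s$ and a small open interval $I\ni1$, this is at least $1$ on $I\times I$. Let $0\le f\le\1{I}$ be continuous and non-zero. The process $Z$ stays in any tube around a straight line with positive probability, and in the two-sided case it can also jump over zero. Hence the continuous function $P_{1-s}f$ is positive on $E$. Consequently, uniformly for $z$ in any compact subset of $E$, the measure $P_1(z,\cdot)$ dominates a positive multiple of Lebesgue measure on $I$.

\emph{Convergence.} Consider the Markov kernel $\bar Qf=2^{\theta_E}Q_2^E(h_Ef)/h_E$ on $E$, and the function $\mathcal V=W/h_E\ge c$. By \eqref{eq:drift}, $\bar Q\mathcal V\le\lambda'\mathcal V+C$ with $\lambda'<1$. The sublevel sets of $\mathcal V$ are compact in $E$, so $\bar Q$ satisfies a Doeblin minorization on each of them. Under these conditions, Harris' theorem \cite[Theorem~1.2]{HM} gives a probability measure $\pi$ with $\pi(\mathcal V)<\infty$ and an $r<1$ such that $|\bar Q^jf-\pi(f)|\le Cr^j\mathcal V$ whenever $|f|\le\mathcal V$. In other words, $(2^{\theta_E}Q_2^E)^j$ converges in norm to the operator $f\mapsto h_E\,\pi(f/h_E)$.

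This gives the limit in (a) in the two-sided and Gaussian cases. In the latter, the reflection principle identifies $\mu_\pm$. In the one-sided case, say $Z$ has no negative jumps, so that $\theta=\rho_-<\rho_+$. Split $Q=2^\theta Q_2$ into blocks according to the signs of the initial and final point. Then $Q_{+-}=0$, the powers of $Q_{++}$ decay exponentially, and the powers of $Q_{--}$ converge. Hence $(Q^j)_{-+}=\sum_{i<j}Q_{--}^{j-1-i}Q_{-+}Q_{++}^i$ converges as well. The limit of $Q^j$ has rank one, with range spanned by $|z|^{\alpha\theta}\1{\{z<0\}}$.

In each case we rescale $h$ so that $\mu_\pm$ are probability measures. The operator $\Pi$ commutes with $Q_t$, and its range consists of eigenfunctions with eigenvalue $t^{-\theta}$. This proves (a) and (c). If $\theta=\rho_*$, then (b) follows from (a). In the two-sided case, \eqref{eq:drift} gives $Q_2W\le\lambda W+Ch$, and (b) follows by iteration.
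\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:persistence}(a)}\label{sub:a}

Put $w_n=\nu_n(h)/D_n$. The main step is to show that
\begin{equation}\label{eq:cone}
\liminf_{n\to\infty}w_n>0.
\end{equation}
By Lemmas~\ref{lem:markov}(b) and~\ref{lem:spectral}(a),
\begin{equation}\label{eq:hstep}
\nu_j(h)=t^{-\theta}(w_n+o(1))D_n,\quad\text{if }j/n\to t>1.
\end{equation}
Let $A\ge4$ be a power of $2$. By the restart property, $D_{An}\le\nu_n(\Psi_n)$, where
\[
\Psi_n(z)=\E_{a_nz}\big[W(S_{(A/2-1)n}/a_{An/2});\ \ttau>(A/2-1)n\big].
\]
By Lemma~\ref{lem:conv}, $\Psi_n\to Q_{A/2}W$ uniformly on $\{|z|\le A^{1/\alpha}\}$. For the other $z$ and large $n$, we have $\Psi_n(z)\le C+CA^{-b/\alpha}|z|^b\le CA^{-b/\alpha}W(z)$, with $C$ independent of $A$. Since $b/\alpha>\rho_*\ge\theta$, parts (a) and (b) of Lemma~\ref{lem:spectral} yield a constant $C_0$ such that, for every sufficiently large $A$ and all $n\ge n_0(A)$,
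\begin{equation}\label{eq:Dstep}
D_{An}\le A^{-\theta}\big(C_0w_n+\tfrac14\big)D_n,\qquad D_{An}\le\big(C_Aw_n+\tfrac14A^{-\rho_*}\big)D_n.
\end{equation}

If $w_{2^i}\to0$, the second inequality gives $D_{A^i}=O(2^{-i}A^{-i\rho_*})$. This contradicts $D_n\ge cq_\pm(n)$. So there is an $\eps\in(0,1/(4C_0)]$ with $w_n\ge\eps$ for infinitely many $n$. If $n$ is large and $w_n\ge\eps$, then \eqref{eq:hstep} and the first inequality in \eqref{eq:Dstep} give
\[
w_{An}\ge\frac{w_n/2}{C_0w_n+1/4}\ge\frac{\eps/2}{C_0\eps+1/4}\ge\eps.
\]
Hence $w_{n_i}\ge\eps$ along a sequence of the form $n_i=A^in_0$. For an arbitrary large $n$, choose $i$ with $4\le n/n_i<4A$. Then $D_n\le CD_{n_i}$. Also $\nu_n(h)\ge cD_{n_i}$, by \eqref{eq:hstep} applied along subsequences on which $n/n_i$ converges. This proves \eqref{eq:cone}.

By \eqref{eq:cone} and H\"older's inequality, $D_n\le C\nu_n(h)\le CD_n^{\alpha\theta/b}R(n)^{1-\alpha\theta/b}$. So the probability measures $\bar\nu_n=\nu_n/R(n)$ satisfy, for large $n$,
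\begin{equation}\label{eq:tight}
D_n\le CR(n),\qquad\bar\nu_n(W)\le C,\qquad\bar\nu_n(h)\ge c.
\end{equation}
Let $f$ be continuous with $|f|\le1$, and let $k=\lfloor n/A\rfloor$. By Lemmas~\ref{lem:markov}(b) and~\ref{lem:spectral}(a),
\[
A^\theta\nu_n(f)/R(k)=\bar\nu_k(\Pi f)+O(\delta_A)+o(1),\quad\text{as }n\to\infty,
\]
where $\delta_A\to0$ as $A\to\infty$. Divide by the same relation for $f=1$. Note that $\bar\nu_k(\Pi f)/\bar\nu_k(h)$ is a convex combination of $\mu_+(f)$ and $\mu_-(f)$, with weights that do not depend on $f$. Letting $n\to\infty$ and then $A\to\infty$, we see that
\begin{equation}\label{eq:yaglom}
\text{every weak limit point of }(\bar\nu_n)\text{ has the form }p\mu_++(1-p)\mu_-.
\end{equation}
For $\alpha<2$ this means that $\bar\nu_n\Rightarrow\mu$. Since $\mu_\pm Q_t=t^{-\theta}\mu_\pm$, Lemma~\ref{lem:markov}(b) now gives, for every $t>1$,
\begin{equation}\label{eq:rv}
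R(\lfloor tn\rfloor)/R(n)\to t^{-\theta},\qquad\bar\nu_{\lfloor tn\rfloor}(f)-\bar\nu_n(f)\to0.
\end{equation}
This finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:persistence}(b)}

If the variance is finite, the claim follows from part (a), \eqref{A3} and Theorem~\ref{thm:finite}, whose proof does not use this subsection. So let $\E X_1^2=\infty$. Let $x$ and $x'$ satisfy \eqref{A3}, and let primes refer to $x'$. We have to show that $R'(n)/R(n)$ converges in $(0,\infty)$.

In the Gaussian case $\Pi$ has rank two. There we need the fact that the walk cannot survive on one side only.

\begin{lem}\label{lem:balance}
Let $\alpha=2$ and $\eta\in\{\tau,\ttau\}$. Let $l\to\infty$ along a sequence, let $y$ and $K$ depend on $l$, and suppose that $r:=KR(l)\le1$. Assume that $\P_y(\eta>j)\le KR(j)$ for all $j\ge0$, that $y=o(a_lr)$, and that, for one of the two signs,
\[
q_\pm(l)+\P_y(\eta>l,S_l\in I_\pm)=o(r).
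\]
Then $\P_y(\eta>l)=o(r)$.
\end{lem}

\begin{proof}
Say the sign is $+$. Since $b>1$, Lemma~\ref{lem:moment} gives $\E_y\max_{j\le l\wedge\eta}|S_j/a_l|^b\le Cr$. We split $\E_yS^+_{l\wedge\eta}$ according to the starting point $w\ge0$ of the excursion in progress at time $l\wedge\eta$. The values $w>Aa_l$ contribute at most $CA^{1-b}a_lr$. Since $S^+_{j\wedge T_1}$ is a submartingale, an excursion started at $w\le Aa_l$ contributes at most
\[
\E_w[S_l;T_1>l]\le C_Aa_lv_l(w).
\]
Here we used \eqref{eq:classic}, Lemma~\ref{lem:moment} for $T_1$, and H\"older's inequality. Thus, with $G_l$ formed from $y$ and $\eta$,
\[
\E_yS^+_{l\wedge\eta}/a_l\le CA^{1-b}r+C_A\int_{I_+}v_l\di G_l.
\]
Relations \eqref{eq:green} and \eqref{eq:local} also hold for $\ttau$, with $g$ replaced by $1$ for the initial excursion. So the integral is at most $Cq_+(l)+C\,\E_y[v_l(S_l);\eta>l,S_l\ge0]$. This is $o(r)$ by \eqref{eq:vn} and H\"older's inequality.

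Since $\E X_1=0$, we obtain $\E_yS^-_{l\wedge\eta}=\E_yS^+_{l\wedge\eta}-y=o(a_lr)$. Hence $\P_y(\eta>l,|S_l|>\eps a_l)=o(r)$ for every $\eps>0$. The event $\{\eta>l,|S_l|\le\eps a_l\}$ is handled by \eqref{eq:anti}, because $\P_y(\eta>\lfloor l/2\rfloor)\le Cr$.
\end{proof}

Let $\alpha=2$. Since the variance is infinite, one of the ladder heights has infinite mean (see the end of Subsection~\ref{sub:converse}). So $v(y)=o(|y|)$ on one half-line, and \eqref{eq:vn} and \eqref{A3} give $a_lR(l)\to\infty$. Put $R_\pm(l)=\P_x(\tau>l,S_l\in I_\pm)$. If $R_\pm(l)=o(R(l))$ along a sequence, then also $q_\pm(l)=o(R(l))$ by \eqref{A3}, and Lemma~\ref{lem:balance} with $y=x$ and $K=1$ gives a contradiction. Therefore
\begin{equation}\label{eq:both}
R_\pm(l)\ge cR(l)\quad\text{for large }l,\text{ if }\alpha=2.
\end{equation}
By \eqref{eq:yaglom} and \eqref{eq:rv}, $R_\pm$ are then regularly varying with index $-1/2$. The same holds for $x'$.

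We return to general $\alpha$ and claim that, for both signs,
\begin{equation}\label{eq:increasing}
R(n)/q_\pm(n)\le CR(j)/q_\pm(j)\quad\text{for all }j\ge n.
\end{equation}
If $\theta<\rho_\pm$, this follows from Potter's bounds. If $\theta=\rho_\pm$, then $\E_x[v_n(S_n);\tau>n,S_n\in I_\pm]$ is of exact order $R(n)$. This follows from \eqref{eq:vn} and \eqref{eq:tight} in the one-sided case, and uses also \eqref{eq:yaglom} and \eqref{eq:both} in the Gaussian case. By \eqref{eq:green} and Lemma~\ref{lem:markov}(a), $R(n)/q_\pm(n)$ is then of exact order $\int_{I_\pm}gv\di G_n$, which is non-decreasing.

For $I\in\{\R,I_+,I_-\}$ put
\[
F_l^I(y)=\P_y(\ttau>e_l,S_{e_l}\in I),\qquad f_l^I(y)=\P_y(\tau>e_l,S_{e_l}\in I).
\]
We omit the superscript $\R$. By part (a), $f_l(x)\sim\Gamma(1-\theta)R(l)$, and likewise for $x'$.

\begin{lem}\label{lem:dual}
Consider a sequence of triples $(n,l,K)$ with $n\to\infty$, $l/n\to\infty$, $K\ge R(l)$ and
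\[
F_l(y)\le K/R(n\vee n_y)\quad\text{for all }y.
\]
Put $\phi_n=R(n)F^I_l/K$. Then there is a function $\phi$ in the range of $\Pi$ such that, along a subsequence, $\phi_n(y)\to\phi(z)$ whenever $y/a_n\to z$. Along this subsequence,
\begin{equation}\label{eq:pairing}
R(n)f_l^I(x')/K=\nu'_n(\phi)+o(R'(n)),
\end{equation}
and the same holds for $x$.
\end{lem}

\begin{proof}
Since $\theta<1$, we have $(n/l)R(n)/K\le nR(n)/(lR(l))\to0$. By \eqref{eq:increasing} and $v_{n_y}(y)\ge c$,
\begin{equation}\label{eq:phibound}
\phi_n(y)\le R(n)/R(n\vee n_y)\le C(1+v_n(y)).
\end{equation}
Together with \eqref{eq:vn}, this gives the uniform integrability used below. Put $\psi_n=R(n)f_l^I/K\le\phi_n$. For $j=O(n)$ and $y=O(a_n)$, stopping at time $j\wedge T_1$ gives
\begin{equation}\label{eq:harmonic}
\phi_n(y)=\E_y[\phi_n(S_j);j<T_1]+\E_y[\psi_n(H_1);T_1\le j]+o(1).
\end{equation}

\emph{Compactness.} Let $y/a_n$ and $y'/a_n$ tend to the same $z\ne0$, and let $j$ be an independent uniform integer in $[\delta n,2\delta n]$. By \eqref{eq:harmonic}, $\limsup|\phi_n(y)-\E_y\phi_n(S_j)|\to0$ as $\delta\to0$, and likewise for $y'$. The walk is arithmetic or spread out. So the local limit theorem holds in total variation \cite[Chapter~4]{IL}, and the total variation distance between the laws of $S_j$ under $\P_y$ and $\P_{y'}$ tends to $0$. (The averaging over $j$ removes periodicity.) Thus $\phi_n(y)-\phi_n(y')\to0$. Further, by the restart property and Lemma~\ref{lem:conv},
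\[
\phi_n(y)\le\E_y[\phi_n(S_n);\ttau>n]+o(1)\le CP_1W(y/a_n)+o(1),
\]
which is small when $y/a_n$ is small. By the Arzel\`a--Ascoli argument, a subsequence converges as stated to a continuous function $\phi$ with $\phi(0)=0$. By \eqref{eq:phibound}, $\phi(z)\le1\vee|z|^{\alpha\theta}$, and for every $\delta>0$,
\begin{equation}\label{eq:delta}
\phi_n\le\delta+C_\delta v_n\quad\text{for large }n.
\end{equation}

\emph{Identification.} We have
\[
\phi_n(y)-\psi_n(y)=\E_y[(1-1/l)^\tau\phi_n(S_\tau);\tau<T_1].
\]
Let $y/a_n\to z\ne0$. The part with $\tau\le m_y$ tends to $(1-\gamma(z))\phi(z)$, and the rest vanishes by \eqref{eq:late} and \eqref{eq:delta}. So $\psi_n(y)\to\gamma(z)\phi(z)$, and this is trivial for $z=0$. By \eqref{eq:passage} we can pass to the limit in \eqref{eq:harmonic}, and \eqref{eq:invariance} gives $P_t\phi=\phi$. Hence $\phi=A^\theta Q_A\phi^{(A)}$, where $\phi^{(A)}(z)=A^{-\theta}\phi(A^{1/\alpha}z)\le W(z)$. By Lemma~\ref{lem:spectral}(a), $\phi=\lim_A\Pi\phi^{(A)}$ lies in the range of $\Pi$.

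\emph{Proof of \eqref{eq:pairing}.} By Karamata's theorem, $\P_{x'}(\tau>e_l,e_l<n)\le C(n/l)R'(n)$. This is $o(R'(n))$ after multiplication by $R(n)/K$. By the restart property, the event $\{e_l\ge n\}$ contributes to the left-hand side of \eqref{eq:pairing} exactly
\[
(1-1/l)^n\,\E_{x'}[\phi_n(S_n);\tau>n]-\E_{x'}[(1-1/l)^\tau\phi_n(S_\tau);\LL_n].
\]
The first term is $\nu_n'(\phi)+o(R'(n))$ by \eqref{eq:tight}. The second is $o(R'(n))$ by \eqref{eq:delta} and Lemma~\ref{lem:markov}(a).
\end{proof}

Next we show that, for all $y$ and all $l\ge2$,
\begin{equation}\label{eq:uniform}
\P_y(\ttau>l)\le2F_l(y)\le CR(l)/R(n_y).
\end{equation}
The first inequality is clear. For the second, put $K(n,l)=\sup_yF_l(y)R(n\vee n_y)$. It suffices to find one $n$ for which $K(n,l)=O(R(l))$. If there is none, there are sequences $n\to\infty$ and $l$ such that $K=K(n,l)$ satisfies $K/R(l)\to\infty$. Choose $y$ such that $F_l(y)R(n^*)\ge K/2$, where $n^*=n\vee n_y$. Then $R(n^*)/R(l)\to\infty$, so $l/n^*\to\infty$. Since $R$ is non-increasing, Lemma~\ref{lem:dual} applies to $(n^*,l,K)$. As $|y|\le a_{n^*}$, the limit $\phi$ is at least $1/2$ somewhere in $[-1,1]$. Hence $\bar\nu_{n^*}(\phi)\ge c$, by \eqref{eq:tight} if $\alpha<2$, and by \eqref{eq:yaglom} and \eqref{eq:both} if $\alpha=2$. Now \eqref{eq:pairing} gives $K\le Cf_l(x)\le CR(l)$, a contradiction.

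So Lemma~\ref{lem:dual} applies with $K=CR(l)$ to all sequences with $n\to\infty$ and $l/n\to\infty$.

\emph{The case $\alpha<2$.} Take $I=\R$. Both $\bar\nu_n(\phi)$ and $\bar\nu'_n(\phi)$ tend to $\mu(\phi)$, which is positive because $f_l(x)\ge cK$. Dividing the relations \eqref{eq:pairing} for $x'$ and $x$, we get $R'(l)/R(l)\sim R'(n)/R(n)$ for all such sequences. Thus $\log(R'/R)$ is a Cauchy sequence, as required.

\emph{The case $\alpha=2$.} For $i,j\in\{+,-\}$, write the limit belonging to $I=I_j$ as $\phi(z)=\kappa_{ij}|z|$ for $z\in I_i$. Since $f_l^{I_j}(x)\sim\Gamma(1/2)R_j(l)\ge cK$, no column of the matrix $\kappa$ vanishes. Put $r_j=R_j'/R_j$. By \eqref{eq:pairing}, \eqref{eq:yaglom} and \eqref{eq:both},
\begin{equation}\label{eq:average}
r_j(l)\sim\frac{\kappa_{+j}R_+(n)r_+(n)+\kappa_{-j}R_-(n)r_-(n)}{\kappa_{+j}R_+(n)+\kappa_{-j}R_-(n)}.
\end{equation}
Hence, for every $\eps>0$, if $n$ and $l/n$ are large enough then
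\[
(1-\eps)\min_ir_i(n)\le r_j(l)\le(1+\eps)\max_ir_i(n).
\]
So $\min_ir_i$ and $\max_ir_i$ both converge in $(0,\infty)$. As $R'/R$ lies between them, it remains to show that the two limits agree.

Suppose they do not. Since $a_lR(l)\to\infty$, we can choose $l=l_n$ with $l/n\to\infty$ and $a_nR(n)=o(a_lR(l))$. By \eqref{eq:average} and \eqref{eq:both}, a column of $\kappa$ with two non-zero entries would produce a limit point of $r_j$ strictly between the two limits. So each column has exactly one non-zero entry. These entries lie in different rows, since $r_+(l)-r_-(l)$ stays away from $0$. Therefore, for $y\sim a_n$ and $r=R(l)/R(n)$, we have $F_l(y)\ge cr$, while $F_l^{I_j}(y)=o(r)$ for one sign $j$.

Fix $\delta\in(0,1)$. The last relation yields a time $l'\in[\delta l/2,\delta l]$ with $\P_y(\ttau>l',S_{l'}\in I_j)=o(r)$. We also have $r\to0$, $y=o(a_lr)$ and $q_j(l)\le CR(l)=o(r)$. By \eqref{eq:uniform}, Lemma~\ref{lem:balance} applies at time $l'$ and gives $\P_y(\ttau>\delta l)=o(r)$. Using \eqref{eq:uniform} once more,
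\[
F_l(y)\le\frac Cl\sum_{i\le\delta l}\frac{R(i)}{R(n)}+o(r)\le(C\delta^{1/2}+o(1))\,r.
\]
For small $\delta$ this contradicts $F_l(y)\ge cr$.\qed

\subsection{Proof of Theorem~\ref{thm:scaling}}

Let $f_1,\ldots,f_k$ be bounded and uniformly continuous. We apply Lemma~\ref{lem:markov}(b) to $\E_x[\prod_if_i(\hat S_n(t_i));\tau>n]$, successively at the times $\lfloor t_{k-1}n\rfloor,\ldots,\lfloor t_1n\rfloor$. All errors are $o(R(n))$, by \eqref{eq:tight} and \eqref{eq:rv}. By \eqref{eq:yaglom} and \eqref{eq:rv}, the conditional finite-dimensional distributions therefore converge to those in \eqref{eq:fdd}. For $\alpha=2$ this holds along the given subsequence, with $p\mu_++(1-p)\mu_-$ in place of $\mu$. In that case, \eqref{eq:fdd} with $\mu_\pm$ is the usual description of $\pm B$.

It remains to prove tightness. Let $s\in(0,1)$. For an event $E$ that depends only on the increments after time $\lfloor sn\rfloor$,
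\[
\P_x(E\mid\tau>n)\le\P_x(E)\,R(\lfloor sn\rfloor)/R(n)\le C_s\P_x(E).
\]
So the invariance principle controls the increments on $[s,1]$. By Lemma~\ref{lem:moment},
\[
\limsup_n\P_x\Big(\sup_{t\le s}|\hat S_n(t)|>\eps\ \Big|\ \tau>n\Big)\le C\eps^{-b}s^{b/\alpha-\theta},
\]
which tends to $0$ as $s\to0$. Hence the conditional laws are tight in $D[0,1]$, and every limit starts at $0$.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}

We use three classical facts. First, $\P_y(T_1>n)\le C(1+|y|)n^{-1/2}$. Second, $\E_y|H_1|\le|y|/2+C$. Both are recalled in \cite[Section~3.2]{Buck}. Third, $Law_y(\hat S_n\mid T_1>n)\Rightarrow Law(\pm B)$ for fixed $y$; see \cite{Bol}, \cite[Lemma~2.3]{AGKV} and \cite{DSW}. Since $B$ is continuous and starts at $0$, this convergence is not affected by inserting a fixed initial piece of path. Let $\Phi$ be bounded and continuous on $D[0,1]$.

(a) On each half-line, $c_y$ is a constant multiple of $v(y)$. By the Markov property and dominated convergence, for fixed $m$,
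\[
n^{1/2}\,\E_y[\Phi(\hat S_n);\tau>m,T_1>n]\to\E_y[c_{S_m};\tau\wedge T_1>m]\,\E\Phi(\pm B).
\]
By Lemma~\ref{lem:g}, letting $m\to\infty$ gives
\[
n^{1/2}\,\E_y[\Phi(\hat S_n);\tau\wedge T_1>n]\to c_yg(y)\,\E\Phi(\pm B),
\]
and $c_yg(y)=c_y-\E_y[c_{S_\tau};\tau<T_1]$.

(b) The numbers $s_k=\E_x[1+|H_k|;\tau\ge T_k]$ satisfy $s_{k+1}\le s_k/2+C\,\P_x(\tau\ge T_k)$. So $\sum_ks_k<\infty$, and in particular $V(x)<\infty$. By (a) and dominated convergence,
\begin{equation}\label{eq:lower}
n^{1/2}\sum_k\E_x[\Phi(\hat S_n);T_k\le n/2,\tau\wedge T_{k+1}>n]\to V_+\E\Phi(B)+V_-\E\Phi(-B),
\end{equation}
where $V_\pm=\sum_k\E_x[u(H_k);\tau\ge T_k,H_k\in I_\pm]$. The events in \eqref{eq:lower} are disjoint subsets of $\{\tau>n\}$. So both claims follow once we show that $\limsup_nn^{1/2}\,\P_x(\tau>n)\le V(x)$.

Fix $l$ and $\eps\in(0,1)$. On $\{\tau>n\}$ there are two possibilities. In the first, the excursion in progress at time $l$ lasts beyond $(1-\eps)n$. By \eqref{eq:lower}, this has probability at most $(V(x)+o(1))((1-\eps)n)^{-1/2}$. In the second, the excursions with $l<T_k\le\tau$ have total length at least $\eps n$. This has probability at most
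\[
\sum_k\E_x\Big[1\wedge\frac{T_{k+1}-T_k}{\eps n};l<T_k\le\tau\Big]\le\frac C{\sqrt{\eps n}}\sum_k\E_x[1+|H_k|;l<T_k\le\tau].
\]
The last sum tends to $0$ as $l\to\infty$. Let $n\to\infty$, then $l\to\infty$, then $\eps\to0$.

(c) Mijatovi\'c and Vysotsky \cite{MV} proved that for these walks the overshoots at up-crossings are uniformly ergodic: there are a probability measure $\pi$ and an $r<1$ with
\[
\sup_{y\ge0}\|\P_y(H_{2k}\in\cdot)-\pi\|_{TV}\le Cr^k.
\]
(A coset of $d\mathbb Z$ is reduced to $d\mathbb Z$ by a shift that preserves the crossing times.) Put $a(y)=\P_y(\tau<T_2)$. For $y\ge0$,
\[
\P_y(T_{2k}\le\tau<T_{2k+2})\le\E_ya(H_{2k})\le\P_y(\tau<T_{2k+2}).
\]
If $\pi(a)>0$, the second inequality gives $\inf_{y\ge0}\P_y(\tau<T_{2k+2})>0$ for some $k$, and (C1) follows by iteration. If $\pi(a)=0$, the first inequality shows that $\P_x(T_k\le\tau<\infty)$ decays exponentially. In both cases $\sum_k\P_x(\tau\ge T_k)<\infty$ when $\tau<\infty$ a.s.\qed

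\subsection{Proof of Theorem~\ref{thm:converse}}\label{sub:converse}

An oscillating walk with finite variance is centered, so sufficiency follows from Theorem~\ref{thm:finite}(b). Conversely, let $\P_0(\tau>n)=O(n^{-1/2})$. Since $\P_0(\tau>n)\ge\gamma^3\P_0(T_3>n)$, we have
\[
\E_0\big[\P_{H_k}(T_1>e_l)\big]\le\P_0(T_3>e_l)\le Cl^{-1/2},\quad k=1,2.
\]
By \eqref{eq:ladder}, $\E q_\pm(e_l)\le Cl^{-1/2}$ for both signs. The Sparre Andersen formula gives $\E q_+(e_l)\,\E q_-(e_l)\ge1/l$. So $\E q_\pm(e_l)\ge cl^{-1/2}$ as well. By \eqref{eq:ladder} and monotone convergence, $\E_0v(H_1)$ and $\E_0v(H_2)$ are finite.

Let $Y_-=-H_1$, and let $Y_+$ be the first strict ascending ladder height of the walk restarted at time $T_1$. These variables are independent, and $H_2\ge(Y_+-Y_-)^+$. Since $v$ is subadditive on $I_+$, both $v(-Y_-)$ and $v(Y_+)$ are integrable. Put $m(y)=\E[Y_+\wedge y]+\E[Y_-\wedge y]$. By Wald's identity, $v(\pm y)\ge y/m(y)$ for $y>0$. Hence $Y_\pm/m(Y_\pm)$ are integrable.

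The rest is an argument going back to Erickson \cite{Eri}. Both $m(y)$ and $y/m(y)$ are non-decreasing, so $(Y_\pm\wedge y)/m(y)\le Y_\pm/m(Y_\pm)$. If $m$ were unbounded, dominated convergence would give
\[
1=\big(\E[Y_+\wedge y]+\E[Y_-\wedge y]\big)/m(y)\to0,\quad\text{as }y\to\infty.
\]
So both ladder heights have finite mean. The Wiener--Hopf factorization then gives $|1-\E e^{itX_1}|\le Ct^2$, and hence $\E X_1^2<\infty$.\qed

\end{document}
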